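\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title[Chaos and universality under selection and recombination]
{The selection-recombination equation:\\[2mm]
chaos, universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Recombination alone leads to a nonlinear ODE that can be solved for
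  any number of sites, and constant selection alone to a gradient
  flow. We show that their combination can do essentially anything an
  ODE can do. With two sites and two alleles, an open set of diploid
  fitnesses without position effect produces horseshoes, and an open
  set of general fitnesses produces a Lorenz attractor. Both results
  have counterparts in discrete time. If one of the two sites carries
  sufficiently many alleles, the allele frequencies can be made to
  follow any smooth vector field, to any precision, on an invariant
  manifold that attracts all fully polymorphic populations. Finally,
  there is a single model with algebraic fitnesses for which no
  algorithm decides whether a given allele will ever reach a given
  frequency.
\end{abstract}

\maketitle

\section{Introduction}

Consider a large, randomly mating population in which every individual
is formed from two gametes. Two forces change its genetic composition.
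\emph{Selection} acts because the success of an individual depends on
the pair of gametes it carries. \emph{Recombination} acts because the
gametes it passes on are mosaics of these two. We ask what the two
forces can do together when the environment is constant, so that every
genotype has a fixed fitness.

Two sites will suffice. A gamete is then a pair $(a,b)$ of letters, or
\emph{alleles}, from finite sets $X_1$ and $X_2$. A population is a
probability vector $p$ on $X=X_1\times X_2$, with marginals $p^{(1)}$
and $p^{(2)}$. The Malthusian fitness of an individual with gametes
$x$ and $y$ is a real number $W(x,y)=W(y,x)$. If the sites are
separated at rate $\varrho>0$, the population evolves according to
\begin{equation}\label{eq:two}
  \dot p(a,b) \, = \, p(a,b)\bigl((Wp)(a,b)-p^{\T}Wp\bigr)
  +\varrho\,\bigl(p^{(1)}(a)\,p^{(2)}(b)-p(a,b)\bigr).
\end{equation}
This is the \emph{selection-recombination equation}. It goes back to
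Kimura \cite{Kim}, and its version in discrete time to Lewontin and
Kojima \cite{LK}; see \cite[Ch.~II]{Bue} for background. Usually, one
also assumes that fitness depends only on the alleles an individual
carries, and not on their distribution over its two gametes. One then
says that there is no \emph{position effect}.

Each force is well understood on its own. Without selection, Baake,
Baake and Salamat \cite{BBS} solved the equation for any number of
sites and generic rates of arbitrary recombination patterns, and
\cite{BB} reduced it to a linear system for all rates. Without
recombination, one has a gradient flow \cite{Sha}, and every solution
converges \cite{LA}. For the combination, the case of a single selected
site with neutral neighbours was solved by Alberti and Baake \cite{AB},
and convergence is known for generic weak selection or weak epistasis
\cite{NHB}.

The general case has resisted. Akin's monograph \cite{Akin} opens with
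the assertion that the equation cannot be solved explicitly. He showed
that it has periodic solutions \cite{Akin,Akin82}, and stable cycling
in discrete time was found by Hastings \cite{Has}; see also
\cite{HI,CC}. To our knowledge, cycling has since remained the most
complicated behaviour established for constant fitnesses. Chaos has
been reported for fitnesses that depend on the frequencies \cite{Alt}
or on time \cite{KKN}. It was thus open whether constant selection can
produce chaos, and whether the form of Eq.~\eqref{eq:two} restricts the
long-term behaviour in any essential way.

We answer both questions. Chaos already occurs in the classical model
with two alleles at each site: there are horseshoes without position
effect, and Lorenz attractors if position effects are admitted
(Theorem~\ref{thm:chaos}). With more alleles at the first site, and no
position effect, \emph{every} smooth flow occurs, up to an arbitrarily
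small error, as the global long-term dynamics of allele frequencies
(Theorem~\ref{thm:univ}). Lastly, Akin's assertion holds in a strong
and precise sense, since one fixed model can simulate a universal
computer (Theorem~\ref{thm:undec}).

Several ideas are borrowed. It was Akin who observed that selection
controls the symmetric part of the linearisation at an equilibrium,
while recombination supplies an antisymmetric part. The scalings that
lead from a triple zero eigenvalue to chaotic model equations are known
from bifurcation theory \cite{IR,SST}. For these model equations, we
rely on the computer-assisted theorems of \cite{Wil,CTZ}; our own
calculations can all be done by hand. Theorem~\ref{thm:univ} is an
analogue of Smale's theorem on competing species \cite{Sma}, where,
however, the growth rates may be arbitrary competitive functions of the
state. The realisation of jets on centre manifolds is in the spirit of
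\cite{Pol}, and the simulation of a machine by an ODE with a clock and
error correction follows \cite{Bra,GCB}. Universal computation is known
for replicator equations with \emph{non-symmetric} matrices
\cite{AFP}. Our difficulty is that $W$ is symmetric, so that all
rotation has to come from a recombination term that cannot be
designed.
\smallskip

The paper is organised as follows. Section~\ref{sec:eq} places
Eq.~\eqref{eq:two} in the setting of general recombination and recalls
its geometry. For two alleles, Section~\ref{sec:local} provides a local
form, from which we derive chaos in Section~\ref{sec:chaos}.
Universality is the subject of Section~\ref{sec:univ}, and
undecidability that of Section~\ref{sec:undec}. We comment on discrete
time in Section~\ref{sec:discrete}. The Appendix states the main
results that we import from the theory of dynamical systems.

\section{The selection-recombination equation}\label{sec:eq}

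Let $S=\{1,\dots,n\}$ and $X=X_1\times\dots\times X_n$ with finite sets
$X_i$, and let $\cP(X)$ be the simplex of probability vectors on $X$.
As in \cite{BBS}, we write $\PP(S)$ for the lattice of partitions of
$S$. The recombinator $R_{\cA}$ maps $\omega\in\cP(X)$ to the product
of its marginals on the parts of $\cA\in\PP(S)$. Given rates
$\varrho(\cA)\geqslant0$ and a symmetric \emph{fitness matrix} $W$, the
general equation is
\begin{equation}\label{eq:gen}
  \dot\omega \, = \, \omega\,\bigl(W\omega-\omega^{\T}W\omega\bigr)
  +\sum_{\cA\in\PP(S)}\varrho(\cA)\bigl(R_{\cA}(\omega)-\omega\bigr).
\end{equation}
Here and below, vectors are multiplied componentwise, and scalars are
identified with constant vectors. The matrix $W$ is \emph{without
position effect} if $W(x,y)$ depends only on the unordered pairs
$\{x_i,y_i\}$ with $i\in S$.

Suppose that $W$ depends only on the letters at two sites $i\ne j$.
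The marginal of $R_{\cA}(\omega)$ on these sites is the product of the
two one-site marginals if $\cA$ separates $i$ from $j$, and is that of
$\omega$ otherwise. Summing Eq.~\eqref{eq:gen} over the other sites
thus gives Eq.~\eqref{eq:two}, where $\varrho$ is the total rate of the
separating partitions. Moreover, multiplying both $W$ and $\varrho$ by
a positive constant merely rescales time. An example with two sites
and one value of $\varrho$ therefore yields examples for every
non-trivial recombination scheme, and we assume $n=2$ from now on.

Write Eq.~\eqref{eq:two} as $\dot p=F_0(p)+\varrho F_1(p)$. On the
interior of $\cP(X)$, the \emph{Shahshahani metric} is
$(\delta,\delta')_p=\sum_{x}\delta(x)\,\delta'(x)/p(x)$, where tangent
vectors have coordinate sum $0$. One has
\begin{equation}\label{eq:dual}
  (F_0(p),\delta)_p \, = \, \delta^{\T}Wp
  \qquad\text{and}\qquad
  (F_1(p),\delta)_p \, = \, \varOmega_p(\delta)
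\end{equation}
with the one-form
\begin{equation}\label{eq:Omega}
  \varOmega \, = \sum_{a,b}p^{(1)}(a)\,p^{(2)}(b)\dd\log p(a,b)
  \, = \sum_{a,b}p^{(1)}(a)\,p^{(2)}(b)
  \dd\log\frac{p(a,b)}{p^{(1)}(a)} .
\end{equation}
The two expressions agree because $\sum_a\mathrm{d}p^{(1)}(a)=0$.

\section{Two alleles: Local form at an equilibrium}\label{sec:local}

Let $X_1=X_2=\{0,1\}$ and $\varrho=1$, and number the gametes
$00,01,10,11$ as $1,2,3,4$. With the linkage disequilibrium
$D(p)=p_1p_4-p_2p_3$, one has $F_1(p)=-D(p)\,(1,-1,-1,1)$. Absence of a
position effect means $W_{14}=W_{23}$.

Fix an interior point $q$ and put $D_0=D(q)$. We use the scalar product
$\langle\xi,\eta\rangle=\sum_iq_i\,\xi_i\,\eta_i$ and write
$p=q\,(1+\xi)$, so that $\xi$ lies in the three-dimensional space
$H=\{\xi\mid\langle1,\xi\rangle=0\}$. For $u,v\in H$, the tensor
$u\otimes v$ has the entries $u_iv_j$ and acts on $H$ by
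$\xi\mapsto u\,\langle v,\xi\rangle$. Define $s,g\in H$ by
\[
  s=\Bigl(\frac1{q_1},-\frac1{q_2},-\frac1{q_3},\frac1{q_4}\Bigr)
  \quad\text{and}\quad
  \langle g,\xi\rangle=q_1q_4(\xi_1+\xi_4)-q_2q_3(\xi_2+\xi_3)
  \ \text{ for }\xi\in H .
\]
Then, $D(p)=D_0+\langle g,\xi\rangle+D(q\xi)$.

\begin{lemma}\label{lem:local}
  Let\/ $\varSigma\in H\otimes H$ be symmetric, and set
\begin{equation}\label{eq:W}
  W_{ij} \, = \, \varSigma_{ij}
  +D_0\bigl(2s_i+2s_j-\delta_{ij}\,s_i/q_i\bigr).
\end{equation}
  Then, Eq.~\eqref{eq:two} reads\/ $\dot\xi=J\xi+Q(\xi)+O(|\xi|^3)$,
  where\/ $J=\varSigma-s\otimes g$ and\/ $Q$ is quadratic. For\/
  $\xi,\eta\in H$ with\/ $J\xi=0$, one has
\begin{equation}\label{eq:Q}
  \langle\eta,Q(\xi)\rangle \, = \,
  q_2q_3\!\sum_{i\in\{1,4\}}\!\eta_i(\xi_i-\xi_2)(\xi_i-\xi_3)
  \,+\,q_1q_4\!\sum_{i\in\{2,3\}}\!\eta_i(\xi_i-\xi_1)(\xi_i-\xi_4).
\end{equation}
\end{lemma}

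\begin{proof}
  Eq.~\eqref{eq:W} gives
  $Wp=\varSigma\xi+D_0\,s\,(1-\xi)+2D_0\langle s,\xi\rangle$.
  Subtracting the mean with respect to $p$, we get
\[
  Wp-p^{\T}Wp \, = \, \varSigma\xi+D_0\,s\,(1-\xi)-c(\xi)
  \quad\text{with}\quad
  c(\xi)=\langle\xi,\varSigma\xi-D_0\,s\,\xi\rangle .
\]
  Now, $\dot\xi=(1+\xi)(Wp-p^{\T}Wp)-s\,D(p)=J\xi+Q(\xi)-c(\xi)\,\xi$,
  where
\[
  Q(\xi) \, = \, \xi\,(\varSigma\xi)-D_0\,s\,\xi^2-s\,D(q\xi)-c(\xi).
\]
  If $J\xi=0$, then $\varSigma\xi=s\,\langle g,\xi\rangle$, and the
  $i$th component of $Q(\xi)+c(\xi)$ is
\[
  -s_i\bigl(q_1q_4(\xi_i-\xi_1)(\xi_i-\xi_4)
  -q_2q_3(\xi_i-\xi_2)(\xi_i-\xi_3)\bigr).
\]
  Since $\eta$ is orthogonal to the constants, Eq.~\eqref{eq:Q}
  follows.
\end{proof}

With $\nu=q_1+q_2$, an orthogonal basis of $H$ is given by
\[
  e=\Bigl(\frac1{q_1},-\frac1{q_2},0,0\Bigr),\quad
  f=\Bigl(0,0,-\frac1{q_3},\frac1{q_4}\Bigr),\quad
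  h=\Bigl(\frac1\nu,\frac1\nu,-\frac1{1-\nu},-\frac1{1-\nu}\Bigr).
\]
It satisfies
\begin{equation}\label{eq:frame}
  s=e+f,\quad \langle g,e\rangle=1-\nu,\quad \langle g,f\rangle=\nu,
  \quad\langle g,h\rangle=D_0\Bigl(\frac1\nu-\frac1{1-\nu}\Bigr).
\end{equation}

\section{Two alleles: Horseshoes and Lorenz attractors}\label{sec:chaos}

We call an ODE on $\RR^3$ a \emph{scaling limit} of Eq.~\eqref{eq:two}
if it arises as follows. There are fitness matrices $W_\tau$, affine
coordinates that magnify shrinking neighbourhoods of an interior point,
and constant positive rescalings of time, such that the transformed
vector fields converge to the given one as $\tau\searrow0$, with all
derivatives and uniformly on compact sets. Any feature of a scaling
limit that survives small perturbations occurs in Eq.~\eqref{eq:two}
itself.

\begin{prop}\label{prop:jerk}
  For all real\/ $c_0,c_1,c_2$, the equation
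\begin{equation}\label{eq:jerk}
  z''' \, = \, c_0z+c_1z'+c_2z''+z^2,
\end{equation}
  read as a system for\/ $(z,z',z'')$, is a scaling limit with fitness
  matrices without position effect.
\end{prop}

\begin{proof}
  Take $q=\frac1{18}(1,1,2,14)$, so that $\nu=\frac19$,
  $D_0=\frac1{27}$ and $s=(18,-18,-9,\frac97)$. As
  $\langle e,e\rangle=36$ and $\langle f,f\rangle=\frac{72}7$,
  Eq.~\eqref{eq:frame} gives $g=\frac2{81}e+\frac7{648}f+g_3h$ with
  $g_3\langle h,h\rangle=\frac7{24}$. We choose
\[
  \varSigma_0=\tfrac2{81}\,s\otimes s-\tfrac1{72}\,f\otimes f,
  \quad\text{so that}\quad
  J_0=\tfrac1{72}\,e\otimes f-g_3\,s\otimes h .
\]
  Hence, $J_0e=0$, $J_0f=\frac17e$ and $J_0h=-\frac7{24}(e+f)$. Thus,
  $J_0$ is nilpotent, and $J_0^2$ is a non-zero multiple of
  $e\otimes h$. The matrix from Eq.~\eqref{eq:W} is
\[
  \renewcommand{\arraystretch}{1.25}
  W_0 \, = \, \begin{pmatrix}
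  -\frac43&-8&-\frac{10}3&2\\
  -8&\frac{52}3&2&-\frac{38}{21}\\
  -\frac{10}3&2&\frac{61}{24}&-\frac{39}{56}\\
  2&-\frac{38}{21}&-\frac{39}{56}&\frac{173}{1176}
  \end{pmatrix},
\]
  which has no position effect.

  We claim that the map
  $\varSigma\mapsto(\tr J,\tr J^2,\tr J^3,W_{14}-W_{23})$, which
  vanishes at $\varSigma_0$, is a submersion there. Its derivative in
  the direction $B$ is
\[
  \bigl(\tr B,\;2\tr J_0B,\;3\tr J_0^2B,\;B_{14}-B_{23}\bigr).
\]
  Suppose that this vanishes for
\[
  B=b_0\,e\otimes e+b_1(e\otimes f+f\otimes e)
  +b_2(f\otimes h+h\otimes f)+b_3(e\otimes h+h\otimes e).
\]
  The first and third components give $b_0=b_3=0$. The other two then
  yield
\[
  0=\tr J_0B=\tfrac37\,(12b_1-7b_2)
  \quad\text{and}\quad
  0=B_{14}-B_{23}=\tfrac{324}7\,(2b_2-3b_1),
\]
  whence $B=0$. This proves the claim. The three traces determine the
  characteristic polynomial. Consequently, there are
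  $\varSigma_\tau\to\varSigma_0$ such that $W_\tau$ has no position
  effect and $J_\tau$ has the characteristic polynomial
  $\lambda^3-\tau c_2\lambda^2-\tau^2c_1\lambda-\tau^3c_0$.

  For $1\leqslant j\leqslant3$, put
  $y_j=\langle e,J_\tau^{\,j-1}\xi\rangle$. These are coordinates on
  $H$ for $\tau=0$, hence for small $\tau$. By the Cayley--Hamilton
  theorem, uniformly in $\tau$,
\begin{align*}
  \dot y_1&=y_2+O(|y|^2),\qquad \dot y_2=y_3+O(|y|^2),\\
  \dot y_3&=\tau^3c_0y_1+\tau^2c_1y_2+\tau c_2y_3+\kappa_\tau y_1^2
  +O\bigl(|y|\,(|y_2|+|y_3|)+|y|^3\bigr),
\end{align*}
  with $\kappa_\tau\to\kappa_0$. For $\tau=0$, the $y_1$-axis is
  $\RR e$, and $y_3$ is a non-zero multiple of $\langle h,\xi\rangle$.
  So, $\kappa_0$ is a non-zero multiple of $\langle h,Q(e)\rangle$,
  and Eq.~\eqref{eq:Q} gives
\[
  \langle h,Q(e)\rangle \, = \, \frac{\langle e,e\rangle}{\nu}
  \Bigl(\frac{q_2q_3}{q_1}+\frac{q_1q_4}{q_2}\Bigr) \, > \, 0 .
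\]
  Substitute $y_j=\tau^{j+2}z_j/\kappa_0$ and use $\tau t$ as time.
  The result is a cubic vector field whose coefficients converge to
  those of $(z_2,\,z_3,\,c_0z_1+c_1z_2+c_2z_3+z_1^2)$.
\end{proof}

A second type of triple zero eigenvalue is available when position
effects are admitted.

\begin{prop}\label{prop:SM}
  For all real\/ $\alpha,\lambda$, the Shimizu--Morioka system
\begin{equation}\label{eq:SM}
  x'=y,\qquad y'=x-\lambda y-xz,\qquad z'=-\alpha z+x^2
\end{equation}
  is a scaling limit of Eq.~\eqref{eq:two}.
\end{prop}

\begin{proof}
  Take $q=\frac1{24}(9,3,4,8)$, so that $\nu=\frac12$ and
\[
  e=(\tfrac83,-8,0,0),\quad f=(0,0,-6,3),\quad h=(2,2,-2,-2),\quad
  g=\tfrac3{64}\,e+\tfrac1{18}\,f .
\]
  Since $\langle e,e\rangle=\frac{32}3$ and $\langle f,f\rangle=9$,
  the vectors
\[
  u=\tfrac{237}8\,e+\tfrac{343}3\,f=(79,-237,-686,343)
  \quad\text{and}\quad v=1029\,e-316\,f
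\]
  are orthogonal. The antisymmetric part of $s\otimes g$ is a positive
  multiple of $e\otimes f-f\otimes e$, while that of $u\otimes v$ is a
  negative multiple. Thus, $\varSigma_0=s\otimes g+\kappa\,u\otimes v$
  is symmetric for some $\kappa>0$, and $J_0=\kappa\,u\otimes v$.

  For $\xi=xu+zh$, which lies in the kernel of $J_0$, one has
  $\xi_1-\xi_2=316\,x$ and $\xi_4-\xi_3=1029\,x$, as well as
\[
  A:=\xi_1-\xi_3=765\,x+4z\quad\text{and}\quad
  B:=\xi_4-\xi_2=580\,x-4z .
\]
  With $q_2q_3=\frac1{48}$ and $q_1q_4=\frac6{48}$, Eq.~\eqref{eq:Q}
  becomes
\[
  48\,\langle\eta,Q(\xi)\rangle \, = \,
  316\,x\,(\eta_1A+6\,\eta_2B)+1029\,x\,(6\,\eta_3A+\eta_4B).
\]
  In particular,
\begin{align*}
  48\,\langle v,Q(\xi)\rangle&=316\cdot1029\,x\,
  \bigl(\tfrac{116}3A-51B\bigr)=316\cdot343\cdot1076\;xz,\\
  24\,\langle h,Q(u)\rangle&=316\cdot4245-1029\cdot5170\,<\,0 .
\end{align*}
  The term $x^2$ cancels in the first line because
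  $116\cdot255=51\cdot580$.

  Now write $\xi=xu+yv+zh$. The coefficients of $y$ in $\dot x$ and of
  $xz$ in $\dot y$ are positive, and that of $x^2$ in $\dot z$ is
  negative. Rescaling the three coordinates, with a negative factor for
  $z$, turns these coefficients into $1$, $-1$ and $1$. Next, add to
  $\varSigma_0$ suitable multiples of $v\otimes v$ and $h\otimes h$ of
  order $\tau$, and of $u\otimes v+v\otimes u$ of order $\tau^2$. This
  changes the nonlinear coefficients by $O(\tau)$ and leads to
\begin{align*}
  \dot x&=\bigl(1+O(\tau^2)\bigr)y+\dots,\\
  \dot y&=\tau^2x-\lambda\tau y-\bigl(1+O(\tau)\bigr)xz
          +O(\tau)\,x^2+\dots,\\
  \dot z&=-\alpha\tau z+\bigl(1+O(\tau)\bigr)x^2+\dots,
\end{align*}
  where the dots stand for the remaining monomials of degrees $2$ and
  $3$, with bounded coefficients. Replace $(x,y,z)$ by
  $(\tau^{3/2}x,\tau^{5/2}y,\tau^2z)$ and use $\tau t$ as time. This
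  gives Eq.~\eqref{eq:SM}, up to polynomial terms with coefficients of
  order $\tau^{1/2}$.
\end{proof}

By Facts~\ref{fact:horse} and~\ref{fact:lorenz} of the Appendix, there
are parameters for which Eq.~\eqref{eq:jerk} has a horseshoe and
Eq.~\eqref{eq:SM} has a Lorenz attractor. Both objects survive small
perturbations. They are therefore present for $W_\tau$ with $\tau$
small, and then for all matrices close to this one. This proves our
first main result.

\begin{theorem}\label{thm:chaos}
  Consider Eq.~\eqref{eq:two} with two alleles at each site and any\/
  $\varrho>0$.
\begin{enumerate}\itemsep=2pt
\item Among the fitness matrices without position effect, there is a
  non-empty open set for which the flow has a horseshoe in the interior
  of\/ $\cP(X)$. In particular, it has positive topological entropy and
  infinitely many periodic orbits.
\item Among all fitness matrices, there is a non-empty open set for
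  which the flow has a Lorenz attractor in the interior of\/ $\cP(X)$.
  \qed
\end{enumerate}
\end{theorem}

\section{Many alleles: Universality}\label{sec:univ}

We keep $X_2=\{0,1\}$, but allow more alleles at the first site. The
idea is to let selection confine the population to an affine subspace
on which it is neutral. Recombination then causes a slow drift along
this subspace, and the drift can be prescribed by placing the subspace
suitably.

Let $\varDelta$ be the closed simplex of probability vectors
$x=(x_0,\dots,x_d)$, with coordinates $x_1,\dots,x_d$ and barycentre
$x^*$. Let $\varTheta$ be the set of one-forms on $\varDelta$ that can
be written as finite sums
\begin{equation}\label{eq:theta}
  \theta \, = \sum_{c\in C}\bigl(m_c\dd\log\ell_c-\mathrm{d}m_c\bigr),
\end{equation}
where the $\ell_c$ and $m_c$ are affine functions that are strictly
positive on $\varDelta$.

\begin{lemma}\label{lem:dense}
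  The set\/ $\varTheta$ is a vector space. For every finite\/ $r$, it
  is\/ $C^r$-dense among the smooth one-forms on\/ $\varDelta$.
\end{lemma}

\begin{proof}
  The form $m\dd\log\ell-\mathrm{d}m$ is linear in $m$ and vanishes for
  $m=\ell$. We may thus add any multiple of $\ell$ to $m$. So, the
  positivity of $m$ is no restriction, and $\varTheta$ is a vector
  space. The choice $\ell=1$ shows that it contains all $\mathrm{d}m$,
  hence also $m\dd\log(1+t\lambda)$ for affine $m,\lambda$ and small
  $|t|$. Differentiating at $t=0$, we find $m\dd(\lambda^j)$ in the
  closure of $\varTheta$, for all $j\geqslant1$. Powers of affine
  functions span the polynomials, so the closure contains $m\dd P$ for
  every polynomial $P$. It therefore contains
  $P\dd x_a=\mathrm{d}(x_aP)-x_a\dd P$, and hence all polynomial
  one-forms, which are dense.
\end{proof}

Fix $\theta$ as in Eq.~\eqref{eq:theta}, with $C$ disjoint from
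$\{0,\dots,d\}$, and let $X_1=\{0,\dots,d\}\cup C$. From now on, $a$
denotes an element of $\{0,\dots,d\}$, and $c$ one of $C$. Extend
$\ell_{c,0}:=\ell_c$ and $\ell_{c,1}:=m_c$ to linear forms on
$\RR^{d+1}$. For small $\varepsilon>0$, put $\eta_1=\sqrt\varepsilon$
and $\eta_0=1-\eta_1$, and consider the linear forms
\begin{align*}
  \phi_a(p)&=\eta_1\,p(a,0)-\eta_0\,p(a,1),\\
  \phi_{c,b}(p)&=\eta_b\,p(c,b)
  -\varepsilon\,\ell_{c,b}\bigl(p(0,b),\dots,p(d,b)\bigr).
\end{align*}
Identifying each form with its coefficient vector, we define
\begin{equation}\label{eq:Wuniv}
  W \, = \, -\sum_\phi\phi\,\phi^{\T},
\end{equation}
where the sum runs over all these forms. Every $\phi$ is the product of
a function on $X_1$ and a function on $X_2$. Therefore, $W$ has no
position effect.

The common zero set $\varLambda\subset\cP(X)$ of the forms is the image
of $\varDelta$ under the embedding $\varPsi$ given by
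\[
  \varPsi(x)(a,b)=\frac{\eta_b\,x_a}{Z(x)},\qquad
  \varPsi(x)(c,b)=\frac{\varepsilon\,\ell_{c,b}(x)}{Z(x)},\qquad
  Z=1+\varepsilon\sum_c(\ell_c+m_c).
\]
On $\varLambda$, one has $Wp=0$, hence $F_0=0$. At an interior point of
$\varLambda$, Eq.~\eqref{eq:dual} gives
$(\mathrm{D}F_0\,\delta',\delta)_p=\delta^{\T}W\delta'$. So,
$\mathrm{D}F_0$ is self-adjoint and negative semi-definite for the
Shahshahani metric, and its kernel is the tangent space of
$\varLambda$. We are thus in the situation of Fact~\ref{fact:slow} of
the Appendix. The reduced vector field is the orthogonal projection of
$F_1$ to $\varLambda$, which is dual to the restriction of $\varOmega$.

Let $\theta^\sharp$ be the vector field on the interior of $\varDelta$
that is dual to $\theta$ with respect to the metric
$\sum_a\mathrm{d}x_a^2/x_a$.

\begin{lemma}\label{lem:reduced}
  As\/ $\varepsilon\searrow0$, one has\/
  $\varepsilon^{-1}\varPsi^*\varOmega\to\theta$ uniformly on\/
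  $\varDelta$. The reduced vector field, divided by\/ $\varepsilon$ and
  written in terms of the allele frequencies\/
  $p^{(1)}(1),\dots,p^{(1)}(d)$, converges to\/ $\theta^\sharp$ with
  all derivatives, uniformly on compact subsets of the interior of\/
  $\varDelta$.
\end{lemma}

\begin{proof}
  On $\varLambda$, the ratios $p(a,b)/p^{(1)}(a)=\eta_b$ are constant.
  By Eq.~\eqref{eq:Omega}, only the alleles from $C$ contribute to
  $\varOmega$, and
\[
  \varPsi^*\varOmega \, = \, \frac{\varepsilon}{Z}\sum_c(\ell_c+m_c)
  \sum_bp^{(2)}(b)\dd\log\frac{\ell_{c,b}}{\ell_c+m_c} .
\]
  As functions on $\varDelta$, we have $Z\to1$ and $p^{(2)}(1)\to0$
  with all derivatives. Since
\[
  (\ell+m)\dd\log\frac{\ell}{\ell+m} \, = \, m\dd\log\ell-\mathrm{d}m,
\]
  the first claim follows, again with all derivatives. The pull-back of
  the metric is
\[
  \sum_a\frac{\bigl(\mathrm{d}(x_a/Z)\bigr)^2}{x_a/Z}
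  +\varepsilon\sum_{c,b}
  \frac{\bigl(\mathrm{d}(\ell_{c,b}/Z)\bigr)^2}{\ell_{c,b}/Z},
\]
  which converges smoothly to $\sum_a\mathrm{d}x_a^2/x_a$ on compact
  subsets of the interior. Finally, the allele frequencies $x_a/Z$
  converge smoothly to $x_a$.
\end{proof}

For $0<\beta<(d+1)^{-(d+1)}$, the set
$B_\beta=\{x\in\varDelta\mid x_0x_1\cdots x_d\geqslant\beta\}$ is
diffeomorphic to a closed ball, and these sets exhaust the interior of
$\varDelta$.

\begin{theorem}\label{thm:univ}
  Let\/ $d,r\geqslant1$ and\/ $\varrho,\delta>0$. Let\/ $v$ be any
  smooth vector field near\/ $B=B_\beta$ that points strictly inwards
  on the boundary of\/ $B$. Then, there are a finite set\/
  $X_1\supseteq\{0,\dots,d\}$, a fitness matrix without position effect
  on\/ $X=X_1\times\{0,1\}$, and a forward invariant\/ $C^r$ manifold\/
  $M$ of Eq.~\eqref{eq:two} in the interior of\/ $\cP(X)$ with the
  following properties.
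\begin{enumerate}\itemsep=2pt
\item The allele frequencies\/ $x_a=p^{(1)}(a)$, with\/
  $1\leqslant a\leqslant d$, map\/ $M$ diffeomorphically onto\/ $B$.
\item On\/ $M$, they satisfy\/ $\dot x=\tau\,\tilde v(x)$, where\/
  $\tau>0$ is a constant and\/ $\|\tilde v-v\|_{C^r(B)}<\delta$.
\item Every solution in which all alleles are initially present
  approaches a solution in\/ $M$ exponentially fast.
\end{enumerate}
\end{theorem}

\begin{proof}
  By the scaling from Section~\ref{sec:eq}, we may choose $\varrho$ as
  small as we like. Near $B$, the form $\theta^0=\sum_av_a\dd x_a/x_a$
  is dual to $v$. The number $\theta^0_x(x^*-x)=\sum_ax^*_a\,v_a/x_a$
  is the derivative of $\frac1{d+1}\log(x_0\cdots x_d)$ along $v$, so
  it is positive near $\partial B$. Gluing $\theta^0$ to
  $\sum_a(x^*_a-x_a)\dd x_a$ with a partition of unity, we extend it to
  $\varDelta$ such that
\begin{equation}\label{eq:inward}
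  \theta^0_x(x^*-x)>0\quad\text{for all }
  x\in\varDelta\setminus\operatorname{int}B .
\end{equation}
  By Lemma~\ref{lem:dense}, there is a $\theta\in\varTheta$ that also
  satisfies Eq.~\eqref{eq:inward}, with
  $\|\theta^\sharp-v\|_{C^r(B)}<\delta/2$. Define $W$ by
  Eq.~\eqref{eq:Wuniv}.

  Choose first $\varepsilon$ and then $\varrho$ small. By
  Lemma~\ref{lem:reduced} and Fact~\ref{fact:slow}, there is a locally
  invariant manifold that is a graph over the allele frequencies in
  $B'=B_{\beta/2}$. Its vector field is $\varepsilon\varrho\,\tilde v$,
  with $\tilde v$ as close to $\theta^\sharp$ in $C^r(B')$ as we
  please. In particular, $x_0\cdots x_d$ strictly increases along
  $\tilde v$ on $B'\setminus\operatorname{int}B$. The part $M$ over $B$
  is thus forward invariant and absorbs the part over $B'$. This gives
  (1) and (2). Fact~\ref{fact:slow} also provides an open neighbourhood
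  $\cN$ of $\varPsi(B)$, independent of $\varrho$, such that (3) holds
  for all solutions that visit $\cN$.

  It remains to show that every solution as in (3) visits $\cN$. Due to
  recombination, it lies in the interior of $\cP(X)$ for $t>0$. Put
  $p_*=\varPsi(x^*)$ and $V(p)=\sum_{y\in X}p_*(y)\log p(y)\leqslant0$.
  As $Wp_*=0$, we get
\begin{equation}\label{eq:V}
  \dot V \, = \sum_\phi\phi(p)^2+\varrho\,\varGamma(p),\qquad
  \varGamma(p) \, = \sum_{y\in X}p_*(y)\,
  \frac{p^{(1)}(y_1)\,p^{(2)}(y_2)}{p(y)}-1 \, \geqslant \, -1 .
\end{equation}
  The function $\varGamma$ is singular where one of the alleles $a$ is
  absent. However, by the Cauchy--Schwarz inequality, the two terms
  with $y_1=a$ add up to
\begin{equation}\label{eq:CS}
  p_*^{(1)}(a)\sum_b\eta_b\,p^{(2)}(b)\,\frac{p^{(1)}(a)}{p(a,b)}
  \, \geqslant \, p_*^{(1)}(a)\,
  \Bigl(\sum_b\sqrt{\eta_b\,p^{(2)}(b)}\Bigr)^{2}.
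\end{equation}
  Inserting this for all $a$ gives a function
  $\tilde\varGamma\leqslant\varGamma$ that is continuous on a
  neighbourhood of $\varLambda$ in the closed simplex $\cP(X)$.

  At an interior point $p=\varPsi(x)$, the left-hand side of
  Eq.~\eqref{eq:CS} equals $p_*^{(1)}(a)$, and
  $p^{(2)}(b)=\eta_b+O(\varepsilon)$. Hence, uniformly in $x$,
\[
  \varGamma(p)-\tilde\varGamma(p) \, \leqslant \,
  \sum_b\Bigl(\sqrt{p^{(2)}(b)}-\sqrt{\eta_b}\Bigr)^2 \, \leqslant \,
  \sum_b\frac{\bigl(p^{(2)}(b)-\eta_b\bigr)^2}{\eta_b}
  \, = \, O(\varepsilon^{3/2}).
\]
  Moreover, $\varGamma(p)=\varOmega_p(p_*-p)$ and
  $p_*-p=\frac{Z(x)}{Z(x^*)}\,\mathrm{D}\varPsi_x(x^*-x)$. By
  Lemma~\ref{lem:reduced}, it follows that
  $\varepsilon^{-1}\tilde\varGamma(\varPsi(x))\to\theta_x(x^*-x)$
  uniformly on $\varDelta$. If $\varepsilon$ was chosen small enough,
  $\tilde\varGamma$ is therefore positive on the compact set
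  $\varLambda\setminus\cN$.

  Consequently, $\varGamma$ has a positive lower bound near
  $\varLambda\setminus\cN$, while $\sum_\phi\phi(p)^2$ has one on the
  rest of $\cP(X)\setminus\cN$. Neither bound depends on $\varrho$. For
  small $\varrho$, Eq.~\eqref{eq:V} thus shows that $\dot V$ exceeds a
  positive constant outside $\cN$. Since $V\leqslant0$, the solution
  cannot stay there forever.
\end{proof}

\begin{remark}\label{rem:robust}
  A smooth vector field near a compact subset of $\RR^d$ can be moved
  into the interior of $B$ by an affine map, and then be extended so
  that it points inwards on $\partial B$. Hence, every phenomenon on a
  compact set that survives $C^r$-small perturbations occurs in
  Eq.~\eqref{eq:two} without position effect. This includes Lorenz
  attractors, attracting invariant tori of any dimension, and
  hyperbolic attractors with any number of positive Lyapunov
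  exponents. The alleles from $C$ that drive the motion have total
  frequency $O(\varepsilon)$ on $M$. \exend
\end{remark}

\section{Many alleles: Undecidability}\label{sec:undec}

An approximation cannot sustain an unbounded computation, so we need an
exact statement. It will suffice to prescribe a finite jet at an
equilibrium. In this section, $x\in\RR^d$ denotes the vector of the
deviations $p^{(1)}(a)-\frac1{d+1}$ with $1\leqslant a\leqslant d$. We
complete it to affine coordinates $(x,z)$ on $\cP(X)$ with rational
coefficients.

\begin{prop}\label{prop:jet}
  Let\/ $v$ be a homogeneous polynomial vector field of degree\/
  $k\geqslant2$ on\/ $\RR^d$ with rational coefficients, and let\/
  $\varrho=1$. Then, there are a finite set\/ $X_1$, a fitness matrix\/
  $W$ without position effect, a number\/ $\tau>0$ and a polynomial
  map\/ $\psi$ such that\/ $(0,\psi(0))$ is an interior point of\/
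  $\cP(X)$ and, with\/ $w=z-\psi(x)$, Eq.~\eqref{eq:two} reads
\begin{equation}\label{eq:jet}
\begin{split}
  \dot x \, &= \, \tau\,v(x)+O\bigl(|w|+|x|^{k+1}\bigr),\\
  \dot w \, &= \, Aw+O\bigl(|w|\,(|x|+|w|)+|x|^{k+1}\bigr),
\end{split}
\end{equation}
  where all eigenvalues of\/ $A$ have negative real part. The entries
  of\/ $W$ and the coefficients of\/ $\psi$ can be chosen as real
  algebraic numbers.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:dense}, the linear map that sends
  $\theta\in\varTheta$ to the $k$-jet of $\theta^\sharp$ at the
  barycentre has dense image, and is thus onto. Choose a subspace of
  $\varTheta$ on which it is bijective, and in it a closed ball around
  the preimage of $v$. All forms in this ball can be written as in
  Eq.~\eqref{eq:theta}, with fixed $C$ and $\ell_c$, and with positive
  $m_c$ that depend affinely on $\theta$.

  Apply the construction of Section~\ref{sec:univ} with $\theta$ as a
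  parameter. Take the vector field on the locally invariant manifold,
  divide it by $\varepsilon\varrho$, and form its $k$-jet at $x=0$. By
  Lemma~\ref{lem:reduced} and Fact~\ref{fact:slow}, this jet is a
  continuous function of $\theta$. It is uniformly close to the above
  bijection if first $\varepsilon$ and then $\varrho$ are small. By
  Brouwer's fixed point theorem, it equals $v$ for some $\theta$ in the
  ball.

  For this $\theta$, write the manifold as a graph over $x$, of class
  $C^{k+2}$, and let $\psi$ be its Taylor polynomial of degree $k$. By
  invariance, the vector field at $w=0$ is $(\tau v(x),0)+O(|x|^{k+1})$
  with $\tau=\varepsilon\varrho$, which is Eq.~\eqref{eq:jet}. For small
  $\varrho$, the eigenvalues of $A$ are close to the non-zero
  eigenvalues of $\mathrm{D}F_0$, and so have negative real part.

  With $X_1$ now fixed, all conditions on $W$, $\varrho$, $\tau$ and
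  the coefficients of $\psi$ are polynomial equations and inequalities
  over $\mathbb{Q}$; for $A$, use the Routh--Hurwitz criterion. They
  have a real solution, hence a real algebraic one by the
  Tarski--Seidenberg principle. Dividing $W$, $\varrho$ and $\tau$ by
  $\varrho$ completes the proof.
\end{proof}

A \emph{counter machine} has finitely many states and finitely many
counters $n_1,\dots,n_J\in\mathbb{N}_0$. In each step, the state and
the set of vanishing counters determine an instruction. The instruction
determines the next state and increments in $\{-1,0,1\}$ for the
counters, which never become negative. We label both the states and the
instructions by elements of $\{1,\dots,N\}$. On input $n\geqslant1$,
the machine starts in state $1$ with counters $(n,0,\dots,0)$. It
\emph{halts} if it reaches state $N$, where it repeats one instruction
that changes nothing. We fix a machine for which the set of halting
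inputs is undecidable; see \cite{Min} for its existence.

\begin{lemma}\label{lem:machine}
  There is a vector field\/ $v$ as in Proposition~$\ref{prop:jet}$ with
  the following property. Given\/ $K>0$, let\/ $\beta>0$ be rational
  and sufficiently small. Then, from any input\/ $n$, one can compute a
  rational point\/ $x^{(n)}\ne0$ of norm\/ $O(\beta)$ such that the
  following holds. If a\/ $C^1$ curve\/ $(x(t))_{t\geqslant0}$ starts
  at\/ $x^{(n)}$ and satisfies\/ $|\dot x-v(x)|\leqslant K|x|^{k+1}$
  until it first leaves the ball of radius\/ $1/K$, its coordinate\/
  $x_1$ reaches\/ $\beta$ if and only if the machine halts on input\/
  $n$.
\end{lemma}

\begin{proof}
  We first construct an auxiliary ODE. Its variables are a scale $u>0$
  and a point $y$ with complex coordinates $\zeta_0,\dots,\zeta_J$ and
  real coordinates $r_1,\dots,r_J,\sigma,\iota$. The point $y$ ranges
  over the compact set $\cK$ defined by
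  $\frac12\leqslant|\zeta_j|\leqslant2$, $|r_j|\leqslant2$ and
  $0\leqslant\sigma,\iota\leqslant N+1$. Let $\vartheta_j$ be the
  argument of $\zeta_j$, continued along solutions. The angle
  $\vartheta_0$ serves as a clock, $\sigma$ holds the state, and
  $\iota$ the instruction. Counter $j$ is stored twice, as
  $\vartheta_j\approx2\pi n_j$ and as $r_j\approx\ee^{-2\pi n_j}$. The
  first copy permits error correction, the second a test for zero.

  Let $\chi_1,\chi_2,\chi_3\geqslant0$ be continuous, $2\pi$-periodic
  functions of $\vartheta_0$, where $\chi_i$ is supported in the $i$th
  third of the period and has integral $1$ there. Choose continuous
  functions $\mathrm{ins}(\sigma,r)$, $\mathrm{next}(\iota)$ and
  $\mathrm{inc}_j(\iota)$ that return the instruction, the next state
  and the increments. They are to do so exactly whenever $\sigma$,
  respectively $\iota$, is within $\frac14$ of a label, with
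  $r_j\geqslant\frac12$ read as $n_j=0$ and $r_j\leqslant\frac14$ as
  $n_j>0$. For $\sigma\geqslant N-\frac14$, let $\mathrm{ins}$ be
  independent of $r$. Fix $L$ with $N\ee^{-L/2}\leqslant0.01$, and
  consider
\begin{gather*}
  \dot\zeta_0=\ii\zeta_0,\qquad \dot\zeta_j=\ii\,\omega_j\zeta_j,\qquad
  \dot r_j=-\omega_jr_j,\qquad \dot u=\gamma u,\\
  \dot\iota=L\chi_1\bigl(\mathrm{ins}(\sigma,r)-\iota\bigr),\qquad
  \dot\sigma=L\chi_3\bigl(\mathrm{next}(\iota)-\sigma\bigr),
\end{gather*}
  where $1\leqslant j\leqslant J$ and
  $\omega_j=2\pi\chi_2\,\mathrm{inc}_j(\iota)-L\chi_3\sin\vartheta_j$.
  With $G=3+\max_{j,\cK}|\omega_j|$, the function
  $\gamma=\gamma(\sigma)\in[-G,G]$ is continuous, equal to $-G$ for
  $\sigma\leqslant N-\frac34$, and equal to $G$ for
  $\sigma\geqslant N-\frac14$.

  Now replace $\omega_j$, $\gamma$ and the right-hand sides for $\iota$
  and $\sigma$ by rational polynomials in the real coordinates of $y$,
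  with errors of at most $10^{-3}$ on $\cK$. This gives a polynomial
  system $\dot y=P(y)$, $\dot u=\gamma(y)\,u$, which still conserves
  $|\zeta_j|$ and $r_j\ee^{\vartheta_j}$ exactly. Put $x=(u,uy)$ and
\[
  v(x) \, = \, u^k\bigl(\gamma(y),\,P(y)+\gamma(y)\,y\bigr).
\]
  For $k$ large enough, this is a homogeneous polynomial of degree $k$
  in $x$. The point $x^{(n)}$ is defined by $\zeta_j=1$ for all $j$,
  $\sigma=\iota=1$, $r_j=1$ for $j\geqslant2$, a rational $r_1$ with
  $|\log r_1+2\pi n|\leqslant0.01$, and $u=\beta r_1/2$. Initially, we
  take $\vartheta_1=2\pi n$ and $\vartheta_j=0$ otherwise.

  Consider a curve as in the statement, as long as $y\in\cK$ and
  $0<u\leqslant\beta$. Then, $\dot\vartheta_0=u^{k-1}(1+O(u))$. With
  $\vartheta_0$ as the new time, we obtain
\begin{equation}\label{eq:pert}
  y'=P(y)+O(u),\qquad u'=\bigl(\gamma(y)+O(u)\bigr)u,
\end{equation}
  with constants that depend neither on $n$ nor on $\beta$. Bounded
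  intervals of the two times correspond to each other. For small
  $\beta$, the equations for $\sigma$, $\iota$ and $\vartheta_j$ thus
  differ from the original, non-polynomial ones by terms whose absolute
  values integrate to at most $0.01$ per period.

  Assume for the moment that also
\begin{equation}\label{eq:link}
  |\log r_j+\vartheta_j| \, \leqslant \, 0.1\quad\text{for all }
  1\leqslant j\leqslant J .
\end{equation}
  We claim that, after $l$ periods, $\sigma$ and $\vartheta_j$ are
  within $0.05$ of the state and of $2\pi n_j$ after $l$ steps, and
  that $\iota$ is within $0.05$ of an element of $\{1,\dots,N\}$.
  Suppose this holds at the beginning of a period. In the first third,
  $\sigma$ and $\vartheta_j$ move by at most $0.01$. By
  Eq.~\eqref{eq:link}, we have $r_j\geqslant\ee^{-0.16}$ if $n_j=0$, and
  $r_j\leqslant\ee^{0.16-2\pi}$ otherwise. Hence, $\mathrm{ins}$ returns
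  the correct instruction, and $\iota$ relaxes to within $0.02$ of it,
  where it stays for the rest of the period. In the second third,
  $\vartheta_j$ advances by $2\pi$ times the correct increment, up to
  the error terms. In the last third, $\sigma$ relaxes to within $0.02$
  of the next state, and the deviation of $\vartheta_j$, which is at
  most $0.06$, shrinks to at most $0.06\,\ee^{-L/2}+0.01$. This proves
  the claim. Throughout, $\sigma,\iota\in[0.9,N+0.1]$ and
  $0<r_j\leqslant\ee^{0.16}$.

  Before the period in which the machine enters state $N$, we have
  $\sigma<N-\frac34$. By Eq.~\eqref{eq:pert}, $u$ then decreases, and
\[
  \bigl(\log(u/r_j)\bigr)' \, = \, \gamma+\omega_j+O(u/r_j)
  \, \leqslant \, -2+O(u/r_j).
\]
  Since $u/r_j\leqslant\beta$ initially, we get
  $u/r_j\leqslant\beta\ee^{-\vartheta_0}$. During the period of entry,
  if there is one, $u/r_j$ grows by at most a fixed factor. The
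  derivatives of $|\zeta_j|$ and of $\log r_j+\vartheta_j$ are $O(u)$
  and $O(u/r_j)$, so these quantities change by $O(\beta)$ in total.
  For small $\beta$, the curve therefore cannot reach the boundary of
  $\cK$, nor violate Eq.~\eqref{eq:link}, up to the end of that period.
  If the machine does not halt, $x_1=u$ thus stays below $\beta$
  forever.

  If it halts, Eq.~\eqref{eq:link} is no longer needed afterwards,
  because $\mathrm{ins}$ ignores $r$. The variable $\sigma$ stays within
  $0.06$ of $N$, so that $u'\geqslant u$, and the integral of $u$ is at
  most $\beta$ until $u$ reaches $\beta$. Meanwhile, $|\zeta_j|$ and
  $r_j\ee^{\vartheta_j-2\pi n_j}$ change by $O(\beta)$ only, so $y$
  stays in $\cK$. Hence, $u$ does reach $\beta$.
\end{proof}

\begin{theorem}\label{thm:undec}
  There are a finite set\/ $X_1\ni1$, a fitness matrix on\/
  $X_1\times\{0,1\}$ with real algebraic entries and without position
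  effect, and a rational number\/ $\mu$ with the following property. No
  algorithm decides, given a rational initial population, whether the
  solution of Eq.~\eqref{eq:two} with\/ $\varrho=1$ ever satisfies\/
  $p^{(1)}(1)\geqslant\mu$.
\end{theorem}

\begin{proof}
  Apply Proposition~\ref{prop:jet} to the vector field from
  Lemma~\ref{lem:machine}. In a Euclidean norm adapted to $A$,
  Eq.~\eqref{eq:jet} gives
  $\frac{\mathrm{d}}{\mathrm{d}t}|w|\leqslant-2\alpha|w|
  +\alpha K_0|x|^{k+1}$ near the equilibrium, with constants
  $\alpha,K_0>0$. Consider the region $|w|\leqslant K_0|x|^{k+1}$. At
  its boundary points with $x\ne0$, the logarithmic derivative of $|w|$
  is at most $-\alpha$, while that of $|x|^{k+1}$ is $O(|x|^{k-1})$. As
  $k\geqslant2$, no solution can leave the region while $|x|$ is small.
  Inside it, $\dot x=\tau v(x)+O(|x|^{k+1})$. With $\tau t$ as time,
  Lemma~\ref{lem:machine} thus applies, with one fixed $K$, to the
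  solutions that start there.

  Fix a suitable $\beta$ and put $\mu=\frac1{d+1}+\beta$. Given $n$,
  compute $x^{(n)}$ and a rational $z^{(n)}$ so close to $\psi(x^{(n)})$
  that $(x^{(n)},z^{(n)})$ lies in the region. For small $\beta$, this
  is a rational point of $\cP(X)$. Its solution reaches
  $p^{(1)}(1)=\mu$ if and only if the machine halts on input $n$.
\end{proof}

\section{Some comments on discrete time}\label{sec:discrete}

With non-overlapping generations, symmetric viabilities $w>0$ and a
recombination probability $0<r\leqslant\frac12$, the standard model is
the map $T$ on $\cP(X)$ given by
\[
  (Tp)(a,b) \, = \, \frac1{p^{\T}wp}\sum_{a',b'}
  \Bigl((1-r)\,w(ab,a'b')\,p(a,b)\,p(a',b')
  +r\,w(ab',a'b)\,p(a,b')\,p(a',b)\Bigr).
\]

\begin{coro}\label{coro:discrete}
  With two alleles at each site, there is a non-empty open set of
  parameters\/ $(w,r)$ among those without position effect for which\/
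  $T$ has positive topological entropy. Among all parameters, there is
  a non-empty open set for which
\[
  \liminf_{j\to\infty}\,\frac1j\log\|\mathrm{D}T^j(p)\| \, > \, 0
\]
  holds for all\/ $p$ in a non-empty open set. With sufficiently many
  alleles at the first site, the latter also occurs without position
  effect.
\end{coro}

\begin{proof}
  Put $w(x,y)=1+W(x,y)/N$ and $r=\varrho/N$. Then,
  $T=\mathrm{id}+\frac1N(F_0+\varrho F_1)+O(N^{-2})$, together with all
  derivatives. Hence, $T^N$ converges in $C^1$ to the time-one map
  $\varphi$ of Eq.~\eqref{eq:two} as $N\to\infty$. It suffices to prove
  the claims for all maps that are sufficiently $C^1$-close to
  $\varphi$.

  Let $W$ be as in Theorem~\ref{thm:chaos}(1), and let
  $(p(t))_{t\in\RR}$ be a dense orbit in the horseshoe. The map
  $\varphi$ is normally hyperbolic at this immersed line, so the line
  persists \cite[Thm.~6.1]{HPS}. Thus, given $\varepsilon>0$, every map
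  close to $\varphi$ has an orbit $(p_j)_{j\in\mathbb{Z}}$ with
  $|p_j-p(t_j)|<\varepsilon$, where $|t_{j+1}-t_j-1|<\varepsilon$. If
  two pieces of this orbit stay $\varepsilon$-close, the corresponding
  pieces of $p(t)$ stay $O(\varepsilon)$-close after a
  reparametrisation. For small $\varepsilon$, they then have the same
  symbolic itinerary, except for boundedly many symbols at the ends. As
  all finite words occur along $p(t)$, the number of
  $\varepsilon$-separated pieces grows exponentially with their length.

  The other claims follow as in \cite{TS}. Let $W$ have a Lorenz
  attractor, by Theorem~\ref{thm:chaos}(2) or Remark~\ref{rem:robust}.
  By Fact~\ref{fact:lorenz}, some power of $\varphi$ maps a compact
  neighbourhood into its interior, strictly preserves a cone field
  around $E^{cu}$, and uniformly expands the area of all planes in these
  cones. In the case of Remark~\ref{rem:robust}, the strongly
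  contracted directions transverse to $M$ are added to $E^s$. These
  conditions are $C^1$-open, and they force exponential growth of the
  derivative along every orbit in the neighbourhood.
\end{proof}

\begin{remark}
  Our results say what is possible, not what is typical. The open sets
  of parameters may be small, and the motion is slow compared with
  recombination. Also, we have not shown that the horseshoes of
  Theorem~\ref{thm:chaos}(1) lie in attractors. The chaotic attractors
  constructed here use either a position effect or additional alleles.
  \exend
\end{remark}

\section*{Appendix}

By a \emph{horseshoe}, we mean a compact hyperbolic invariant set
without equilibria on which the flow is a suspension of the full shift
on two symbols. Horseshoes persist under $C^1$-small perturbations of
the vector field.

\begin{fact}[\cite{Wil,Shi}]\label{fact:horse}
  For some\/ $c>0$, Eq.~\eqref{eq:jerk} with\/
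  $(c_0,c_1,c_2)=(-\sqrt2\,c,-1,0)$ has a horseshoe.
\end{fact}

Indeed, the substitution $y=\sqrt2\,c-2z$ gives the Michelson system
$y'''+y'+\frac12y^2=c^2$. Each of its two equilibria has a real
eigenvalue $\lambda\ne0$ and a non-real pair with real part
$-\lambda/2$. Wilczak \cite{Wil} proved that they have homoclinic
orbits for certain values of $c$. By Shilnikov's theorem \cite{Shi},
there are horseshoes near any homoclinic orbit of a saddle-focus whose
non-real eigenvalues are closer to the imaginary axis than the real
one.

A \emph{Lorenz attractor} is meant in the sense of the geometric model
of Afraimovich, Bykov and Shilnikov \cite{ABS}.

\begin{fact}[\cite{CTZ}]\label{fact:lorenz}
  For a non-empty open set of parameters\/ $(\alpha,\lambda)$,
  Eq.~\eqref{eq:SM} has a Lorenz attractor. Such an attractor persists
  under small smooth perturbations, symmetric or not. It lies in a
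  compact trapping region whose maximal invariant set has a dominated
  splitting\/ $E^s\oplus E^{cu}$, where the flow contracts\/ $E^s$ and
  expands area in the planes\/ $E^{cu}$, both at an exponential rate.
\end{fact}

Finally, we state Fenichel's theorem in the form needed above.

\begin{fact}[\cite{Fen}]\label{fact:slow}
  Let\/ $F_0$ and\/ $F_1$ be smooth vector fields, and let\/
  $\varLambda$ be a manifold of zeros of\/ $F_0$ at which\/
  $\mathrm{D}F_0$ has\/ $\operatorname{codim}\varLambda$ eigenvalues
  with negative real part. The \emph{reduced vector field} is the
  projection of\/ $F_1$ to the tangent spaces of\/ $\varLambda$ along
  the range of\/ $\mathrm{D}F_0$. Let\/ $K'\subset\varLambda$ be a
  compact ball, $K$ a compact subset of its interior, and\/ $r<\infty$.
  Then, the following holds for small\/ $\varrho>0$.
\begin{enumerate}\itemsep=2pt
\item The field\/ $F_0+\varrho F_1$ has a locally invariant\/ $C^r$
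  manifold, a graph over a neighbourhood of\/ $K'$, that converges to\/
  $\varLambda$ in\/ $C^r$ as\/ $\varrho\searrow0$. The induced vector
  field, divided by\/ $\varrho$, converges in\/ $C^r$ to the reduced
  one.
\item There is a neighbourhood\/ $\cN$ of\/ $K$, independent of\/
  $\varrho$, such that every solution starting in\/ $\cN$ exponentially
  approaches a solution on this manifold that starts over\/ $K'$, for
  as long as the latter stays over\/ $K'$.
\end{enumerate}
  If the data depend smoothly on a parameter from a compact ball, the
  manifold can be chosen of class\/ $C^r$ jointly in this parameter,
  and the convergence is uniform.
\end{fact}

\end{document}
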